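\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof}.\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Global existence and partial regularity for the heat flow of biharmonic maps into manifolds of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves an Eells-Sampson theorem, in every dimension $n$, for weak solutions of the heat flow of intrinsic biharmonic maps from a closed $n$-manifold to a closed manifold of nonpositive curvature. Every initial map of finite Dirichlet energy generates a global weak solution that is smooth away from a closed set of vanishing $(n-4)$-dimensional parabolic Hausdorff measure. The solution is smooth after a finite time and subconverges to a harmonic map.
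\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge1$, and let $N$ be a closed Riemannian manifold, viewed as a submanifold of some $\R^l$. Denote by $P(y)$ the orthogonal projection onto $T_yN$ and by $B$ the second fundamental form of $N$. The tension field of $u\in W^{1,2}(M,N)$ is the distribution
$$\tau(u)=\Delta u-B(u)(du,du).$$
The Dirichlet energy and the intrinsic bienergy are
$$E_1(u)=\frac12\int_M|du|^2,\qquad E_2(u)=\frac12\int_M|\tau(u)|^2.$$
Their critical points are the harmonic maps and the intrinsic biharmonic maps. By a computation of Jiang \cite{J}, the negative gradient flow of $E_2$, called the heat flow of intrinsic biharmonic maps, is
\begin{align}
\partial_tu&=J_u\tau(u)&&\text{in }M\times(0,+\infty),\label{flow}\\
u|_{t=0}&=u_0&&\text{on }M.\label{ic}
\end{align}
Here $J_u$ is the Jacobi operator on $u^*TN$,
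$$J_uX=\nabla^*\nabla X+V_uX,\qquad V_uX=-\sum_{i=1}^nR^N(X,du(e_i))du(e_i),$$
where $\{e_i\}$ is an orthonormal frame. The principal part of (\ref{flow}) is $\partial_t+\Delta^2$. The energy $E_2$ is critical for $n=4$ and supercritical for $n\ge5$.

Two theorems on the heat flow of harmonic maps hold in all dimensions. Eells-Sampson \cite{ES} showed that the flow deforms every map to a harmonic map if $N$ has nonpositive sectional curvature. For general $N$, Chen-Struwe \cite{CS} constructed global weak solutions that are smooth outside a small closed set. The first proof rests on the maximum principle and the second on Struwe's monotonicity formula \cite{S}. Fourth order flows have no maximum principle, and the known analogue of the monotonicity formula, due to M\"ader-Baumdicker and Neumann \cite{MN} for the extrinsic flow, gives monotonicity only for $n\le4$.

The result closest to ours is that of Lamm \cite{L}. He proved that if $N$ has nonpositive curvature, $u_0$ is smooth and $n\le4$, then (\ref{flow})-(\ref{ic}) has a global smooth solution, which subconverges to a harmonic map. For $n=4$ and other targets, Moser \cite{M1} analyzed the first singular time, and Laurain-Lin \cite{LL} treated maps into spheres with small energy. In arbitrary dimensions, Wang \cite{W}, building on Koch-Lamm \cite{KL}, proved well-posedness on $\R^n$ for initial data that are small in BMO. Moser \cite{M2} obtained global weak solutions for $n\le8$ for the flow of a different second order energy. For the extrinsic flow, Hineman-Huang-Wang \cite{HHW} proved regularity under Serrin type conditions and, for spherical targets, under a smallness condition imposed at all scales. We know of no earlier partial regularity theorem for large solutions of (\ref{flow}) when $n\ge5$.

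The purpose of this paper is to remove the restriction on the dimension from Lamm's theorem, in the class of partially regular solutions, and to do so for large and rough initial data. {\it Throughout the paper, $N$ has nonpositive sectional curvature.} Then $0\le V_u\le C|du|^2$, so that
\begin{equation}\label{Q}
Q_u(X):=|\nabla X|^2+\la V_uX,X\ra\ge|\nabla X|^2,\qquad |V_uX|\le C|du|\,Q_u(X)^{\frac12}.
\end{equation}
The second inequality shows that the integrals in the following definition converge.

\begin{definition}
A map $u\in C([0,+\infty),W^{1,2}(M,N))$ with $u(0)=u_0$ is a global weak solution of (\ref{flow})-(\ref{ic}) if the following holds. On each set $M\times[a,b]$, $0<a<b$, the distributions $\tau=\tau(u)$ and $\nabla\tau:=d\tau-B(u)(du,\tau)$ are functions with values in $T_uN$, and
$$\tau\in L^\infty_tL^2_x,\qquad \partial_tu\in L^2,\qquad Q_u(\tau)\in L^1.$$
Moreover, for all $\varphi\in C_c^\infty(M\times(0,+\infty),\R^l)$,
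\begin{equation}\label{weak}
\iint\la\partial_tu,\varphi\ra=\iint\la\nabla\tau,d(P(u)\varphi)\ra+\la V_u\tau,\varphi\ra.
\end{equation}
\end{definition}

Our first theorem gives existence, with no smallness assumption.

\begin{Theorem}\label{T1}
For any $n\ge1$ and $u_0\in W^{1,2}(M,N)$, there is a global weak solution $u$ of (\ref{flow})-(\ref{ic}) such that $E_1(u(t))$ is nonincreasing,
\begin{equation}\label{smoothing}
E_2(u(t))+\int_t^\infty\!\!\int_M|\partial_tu|^2\le\frac{12E_1(u_0)}{\sqrt t}\quad\text{for all }t>0,
\end{equation}
and $E_2(u(t))+\int_s^t\int_M|\partial_tu|^2\le E_2(u(s))$ for a.e.\ $s>0$ and all $t\ge s$. If (\ref{flow})-(\ref{ic}) has a smooth solution on $M\times[0,T_*)$, then $u$ can be chosen to extend it.
\end{Theorem}

Let $\mathcal P^s$ be the $s$-dimensional Hausdorff measure on $M\times\R$ for the parabolic distance $\max\{d(x,x'),|t-t'|^{1/4}\}$. In this metric $M\times\R$ has dimension $n+4$. The main theorem says that the singularities have codimension at least eight.

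\begin{Theorem}\label{T2}
The solution constructed in Theorem \ref{T1} is smooth outside a relatively closed set $\Sigma\subset M\times(0,+\infty)$, where $\Sigma=\emptyset$ if $n\le4$, and
$$\mathcal P^{n-4}(\Sigma)=0\quad\text{if }n\ge5.$$
\end{Theorem}

The singularities do not affect the outcome of the deformation.

\begin{Theorem}\label{T3}
There is $T_0$, depending only on $M$, $N$ and $E_1(u_0)$, such that this solution is smooth on $M\times[T_0,+\infty)$, with all derivatives bounded. Every sequence $t_j\to+\infty$ has a subsequence along which $u(t_j)$ converges in $C^\infty$ to a harmonic map $u_\infty$. If $u_0$ is continuous, then $u_\infty$ is homotopic to $u_0$.
\end{Theorem}

We remark that for $n=3,4$ these theorems extend Lamm's theorem from smooth data to all data in $W^{1,2}$, a supercritical space whose elements need not be small in any local BMO norm. For $n\ge5$, Theorem \ref{T2} implies that the singular set at {\it each} time $t>0$ has zero $(n-4)$-dimensional Hausdorff measure in $M$. We do not prove uniqueness of weak solutions, and we do not decide whether $\Sigma$ can be nonempty. The method uses the sign of the curvature in an essential way, and does not cover general targets or the extrinsic flow.

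We also comment on the proof. The positivity of $J_u$ is the basis of the work of Jiang \cite{J} and Lamm \cite{L}. Here it is used in three ways. First, the resolvent $(1+\e J_u)^{-1}$ obeys the maximum principle. As a result the Yosida type approximation
$$\partial_tu=J_u(1+\e J_u)^{-2}\tau(u)$$
has global smooth solutions in every dimension, and it decreases both $E_1$ and $E_2$. Second, $\nabla\tau$ is controlled by $\partial_tu$ and $\tau$. This bounds the flux of $E_2$ and yields a local energy inequality. Third, $|\tau|$ and $|du|^2$ are subsolutions of second order elliptic equations on each time slice, and these inequalities replace the monotonicity formula. The regularity theory then follows the scheme of Caffarelli-Kohn-Nirenberg \cite{CKN} for the Navier-Stokes equations, in the compactness form given by Lin \cite{Lin}. We never need an a priori $L^4$ bound for $du$, so the lack of coercivity of $E_2$ on $W^{2,2}$ causes no difficulty.

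The paper is organized as follows. Section 2 collects identities for the Jacobi operator. Section 3 contains the estimates on a time slice and two compactness lemmas. In section 4 we solve the regularized flow. Theorem \ref{T1} is proved in section 5, and Theorems \ref{T2} and \ref{T3} in section 6.

\section{Review of the Jacobi operator}

In this section we fix notation and recall some standard formulas. The symbols $d$ and $\Delta$ denote the spatial differential and the Laplace-Beltrami operator on scalar or $\R^l$-valued functions, and $\nabla$ is the covariant derivative. Thus $dX=\nabla X+B(u)(du,X)$ for a section $X$ of $u^*TN$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(M)$, and often omit the subscript $u$. Unless stated otherwise, $C$ depends only on $M$ and $N\subset\R^l$. We fix a small $r_0=r_0(M)\in(0,1]$, less than the injectivity radius.

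Since $\nabla X=dX-d(P(u))X$, the Jacobi operator has the form
\begin{equation}\label{ambient}
J_uX=-\Delta X+a_1(u)(du,dX)+a_2(u)(\Delta u,X)+a_3(u)(du,du,X),
\end{equation}
where the $a_i(y)$ are multilinear and smooth in $y$. Along any family of maps (see \cite{J}),
\begin{equation}\label{variation}
\nabla_t\tau(u)=-J_u\partial_tu.
\end{equation}

\begin{Lemma}
Let $u\in C^3(M,N)$, let $X$ be a $C^2$ section of $u^*TN$, and let $\rho\in C^2(M)$. Then
\begin{align}
\la JX,X\ra&=Q(X)-\tfrac12\Delta|X|^2,\label{J1}\\
J(\rho X)&=\rho JX-2\nabla_{\nabla\rho}X-(\Delta\rho)X,\label{J2}\\
-\Delta|X|&\le|JX|\quad\text{in the sense of distributions},\label{kato}\\
\tfrac12\Delta|du|^2&\ge|\nabla du|^2+\dv\la\tau,du\ra-|\tau|^2-C|du|^2.\label{bochner}
\end{align}
\end{Lemma}
\pf The first two formulas are the product rule. For Kato's inequality (\ref{kato}), put $w=(|X|^2+\delta^2)^{1/2}$. Then $|dw|\le|\nabla X|$, so (\ref{J1}) gives
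$$w\Delta w=\tfrac12\Delta|X|^2-|dw|^2\ge-|JX|\,w,$$
and we let $\delta\to0$. Finally, the Bochner formula of \cite{ES} reads
$$\tfrac12\Delta|du|^2=|\nabla du|^2+\la\nabla\tau,du\ra+\la du\circ{\rm Ric}^M,du\ra+\sum_i\la Vdu(e_i),du(e_i)\ra,$$
and $\la\nabla\tau,du\ra=\dv\la\tau,du\ra-|\tau|^2$. \qed

\section{Basic estimates}

In this section we prove the elliptic estimates and compactness lemmas used later. None of them involves the flow. The first one will be applied to $|\tau|$.

\begin{Lemma}\label{sub}
Let $0<r\le r_0$ and $B_r=B_r(x)$. Suppose $0\le w\in W^{1,2}(B_r)$ satisfies $-\Delta w\le F$ with $F\in L^2(B_r)$. Then
$$\int_{B_{\theta r}}w^2\le C\theta^n\int_{B_r}w^2+Cr^4\int_{B_r}F^2,\qquad 0<\theta\le1.$$
\end{Lemma}
\pf We may assume $\theta\le\frac12$. Let $h\in W^{1,2}_0(B_r)$ solve $-\Delta h=F$, so that $\int h^2\le Cr^4\int F^2$. Since $(w-h)_+$ is subharmonic,
$$\sup_{B_{r/2}}(w-h)_+^2\le Cr^{-n}\int_{B_r}(w^2+h^2).$$
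The claim follows from $0\le w\le(w-h)_++|h|$. \qed

The next lemma bounds $du$ by a Riesz potential of $\tau(u)$, exactly as for the linear Poisson equation. It needs no smallness.

\begin{Lemma}\label{pot}
For $u\in C^3(M,N)$ and $x\in M$, set
$$m(\rho)=\rho^{-n}\int_{B_\rho(x)}|du|^2,\qquad b(\rho)=\Big(\rho^{-n}\int_{B_\rho(x)}|\tau(u)|^2\Big)^{\frac12}.$$
If $r_0$ is small enough, then
\begin{equation}\label{potential}
m(s)\le Cm(r)+C\Big(\int_s^rb(\rho)\,d\rho\Big)^2,\qquad 0<s\le r\le r_0.
\end{equation}
\end{Lemma}
\pf We may assume $s<\frac r4$. Use normal coordinates $y$ at $x$, and let $\Delta_0$ be the Euclidean Laplacian. Choose a radial $\zeta\in C_c^\infty(\{|y|<1\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|y|\le\frac12$. Let $\psi(y)=\int_{|y|}^\infty\lambda\zeta(\lambda)\,d\lambda$. Then $\psi\ge0$ is smooth, is supported in the unit ball, and has gradient $-y\zeta$. Hence $\zeta_\rho=\rho^{-n}\zeta(\cdot/\rho)$ and $\psi_\rho=\rho^{-n}\psi(\cdot/\rho)$ satisfy
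$$\partial_\rho\zeta_\rho=\rho\,\Delta_0\psi_\rho,\qquad|\Delta\psi_\rho-\Delta_0\psi_\rho|\le C\rho^{-n}.$$
Put $h(\rho)=\int_M\zeta_\rho|du|^2$, so that $2^{-n}m(\rho/2)\le h(\rho)\le m(\rho)$. Testing (\ref{bochner}) with $\rho\psi_\rho$ gives
\begin{equation}\label{hprime}
h'(\rho)\ge-C\big(b(\rho)m(\rho)^{\frac12}+\rho\,b(\rho)^2+\rho\,m(\rho)\big).
\end{equation}
Let $\mu=\sup_{[s,r]}m$ and $I=\int_s^rb$. Since $b(\rho)\le Cb(\rho')$ for $\rho\le\rho'\le2\rho$, we have $\rho\,b(\rho)\le CI$ on $[s,\frac r2]$. For $\rho\in[s,\frac r4]$, integration of (\ref{hprime}) over $[2\rho,\frac r2]$ therefore yields
$$m(\rho)\le C\big(m(r)+I\mu^{\frac12}+I^2+r_0^2\mu\big).$$
This is trivially true for $\rho\in[\frac r4,r]$ as well. Take the supremum over $\rho$ and absorb the terms containing $\mu$. \qed

\begin{Lemma}\label{cpt1}
For each $K$, the set of smooth maps $u:M\to N$ with $E_1(u)+E_2(u)\le K$ is precompact in $W^{1,2}$.
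\end{Lemma}
\pf Integrating (\ref{bochner}) gives $\int|\nabla du|^2\le CK$. So $|du|$ is bounded in $W^{1,2}$, and hence in $L^p$ for some $p>2$. The Hessian of $u:M\to\R^l$ is pointwise at most $|\nabla du|+C|du|^2$, so it is bounded in $L^1$. Thus the differentials $du$ are precompact in $L^1$, and by interpolation in $L^2$. \qed

We will use twice the following variant of the Aubin-Lions lemma.

\begin{Lemma}\label{cpt2}
Let $U\subset\R^n$ be a ball and $I$ a bounded interval. Suppose that $w_k:U\times I\to\R^l$ satisfy
$$\sup_k\Big(\|w_k\|_{L^\infty(I,L^2(U))}+\big\|d|w_k|\big\|_{L^2(U\times I)}+\|dw_k\|_{L^1(U\times I)}\Big)<+\infty,$$
and that for each $\phi\in C_c^\infty(U)$ the functions $t\mapsto\int_Uw_k(t)\phi$ are precompact in $L^1(I)$. Then $\{w_k\}$ is precompact in $L^2(U'\times I)$ for all $U'\Subset U$.
\end{Lemma}
\pf Let $\phi_\delta$ be a mollifier in space. Then $\|w_k-\phi_\delta*w_k\|_{L^1(U'\times I)}\le C\delta$. For fixed $\delta$, the maps $x\mapsto(\phi_\delta*w_k)(x,\cdot)\in L^1(I)$ are uniformly Lipschitz and pointwise precompact. By the Arzel\`a-Ascoli theorem, $\{w_k\}$ is precompact in $L^1(U'\times I)$. It is bounded in $L^{2+4/n}$ by the parabolic Sobolev inequality for $|w_k|$, and the claim follows. \qed

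\section{The regularized flow}

In this section we study, for $\e>0$ and $v\in C^\infty(M,N)$, the problem
\begin{equation}\label{reg}
\partial_tu=J_u\mathcal R_u^2\,\tau(u),\qquad u(0)=v,\qquad\text{where }\mathcal R_u=(1+\e J_u)^{-1}.
\end{equation}

\begin{Lemma}\label{global}
The problem (\ref{reg}) has a solution $u\in C^\infty(M\times[0,+\infty),N)$.
\end{Lemma}
\pf Fix $\alpha\in(0,1)$ and $k\ge3$. For $u\in C^{k,\alpha}(M,N)$, write $P=P(u)$ and $P^\perp={\rm Id}-P$. Define an operator on $\R^l$-valued functions by
$$L_uX=(1+\e J_u)(PX)+P^\perp(1-\e\Delta)(P^\perp X).$$
By (\ref{ambient}), $L_u:C^{k,\alpha}\to C^{k-2,\alpha}$ is a compact perturbation of $1-\e\Delta$ and depends smoothly on $u$. It is injective, because $(L_uX,X)\ge\|X\|^2$. Hence it is an isomorphism, and its inverse agrees with $\mathcal R_u$ on sections of $u^*TN$. Since $\e J\mathcal R=1-\mathcal R$, it follows that
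$$u\mapsto J\mathcal R^2\tau=\e^{-1}(\mathcal R\tau-\mathcal R^2\tau)$$
is a smooth vector field on the Banach manifold $C^{k,\alpha}(M,N)$. So (\ref{reg}) has a unique solution in this manifold on a maximal interval $[0,T)$. It suffices to show that $T=+\infty$ for every $k$. Suppose that $T<+\infty$. In the rest of this proof, constants may depend on $\e,k,T$ and $v$.

If $X+\e JX=Y$, then (\ref{J1}) gives $|X|^2\le\la X,Y\ra$ at a maximum point of $|X|$. Thus $\mathcal R$ is a contraction in the supremum norm. By (\ref{variation}),
$$\nabla_t\tau=-\e^{-2}(1-\mathcal R)^2\tau,\qquad\text{and so}\qquad\|\tau(t)\|_{L^\infty}\le e^{4t/\e^2}\|\tau(v)\|_{L^\infty}.$$
Also $\frac d{dt}E_1=-(\tau,J\mathcal R^2\tau)\le0$. Letting $s\to0$ in (\ref{potential}), we find that $du$ is bounded on $M\times[0,T)$. Then $\Delta u$ is bounded, and $u(t)$ is bounded in $C^{1,\alpha}$. The coefficients in (\ref{ambient}) are now bounded, so $W^{2,p}$ estimates show that $\mathcal R\tau$ and $\mathcal R^2\tau$ are bounded in $C^{1,\alpha}$.

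Suppose that $u$, $\mathcal R\tau$ and $\mathcal R^2\tau$ are bounded in $C^{j-1,\alpha}$ on $[0,T)$ for some $2\le j\le k$. Both $\tau$ and the right side of (\ref{ambient}) are affine in $\Delta u$. Hence the Schauder estimate for $\Delta$ gives
$$\|\mathcal R\tau\|_{C^{j,\alpha}}+\|\mathcal R^2\tau\|_{C^{j,\alpha}}\le C(1+\|u\|_{C^{j,\alpha}}).$$
By (\ref{reg}) and Gronwall's inequality, all three functions are bounded in $C^{j,\alpha}$. By induction, $\partial_tu$ is bounded in $C^{k,\alpha}$. So $u(t)$ converges in $C^{k,\alpha}(M,N)$ as $t\uparrow T$, which contradicts the maximality of $T$. \qed

Now we turn to estimates that are uniform in $\e$. Put $\sigma=\mathcal R^2\tau$ and $f=\partial_tu$. Then
\begin{equation}\label{system}
f=J\sigma,\qquad\tau=\sigma+2\e f+\e^2Jf,\qquad\|\sigma\|\le\|\tau\|.
\end{equation}

\begin{Lemma}\label{energy}
Let $K=E_1(v)$ and assume $\e E_2(v)\le K$. Then $E_1(u(t))$ is nonincreasing, $\int_0^\infty\int_MQ(\sigma)\le K$, and for $0\le s<t$,
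\begin{gather}
E_2(u(t))+\int_s^t\|f\|^2\le E_2(u(s)),\qquad\int_s^\infty\|\tau-\sigma\|^2\le8\e^2E_2(u(s)),\label{en1}\\
E_2(u(t))\le6Kt^{-\frac12},\qquad\|u(t)-u(s)\|\le CK^{\frac12}(t-s)^{\frac14}.\label{en2}
\end{gather}
\end{Lemma}
\pf By (\ref{variation}) and (\ref{system}),
\begin{align*}
-\tfrac d{dt}E_1&=(\tau,f)=\int_MQ(\sigma)+2\e\|f\|^2+\e^2(Jf,f),\\
-\tfrac d{dt}E_2&=(\tau,Jf)=\|f\|^2+2\e(Jf,f)+\e^2\|Jf\|^2.
\end{align*}
All terms on the right are nonnegative, and $\|\tau-\sigma\|^2\le8\e^2(\|f\|^2+\e^2\|Jf\|^2)$. This proves everything except (\ref{en2}). Next,
$$E_2(u)\le(\tau,\sigma)+\tfrac12\|\tau-\sigma\|^2,\qquad(\tau,\sigma)=-(du,\nabla\sigma)\le\Big(2K\int_MQ(\sigma)\Big)^{\frac12}.$$
Integrating in time and using that $E_2$ decreases, we get
$$tE_2(u(t))\le\sqrt2K\sqrt t+4\e^2E_2(v)\le\sqrt2K\sqrt t+4\e K.$$
This gives the first bound in (\ref{en2}) for $t\ge\e^2$. For $t\le\e^2$ we simply use $E_2(u(t))\le E_2(v)\le K/\e$. Finally, if $0<s<t\le2s$, then
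$$\|u(t)-u(s)\|^2\le(t-s)E_2(u(s))\le6K(t-s)^{\frac12}.$$
The case $t>2s$ follows by summing over dyadic intervals. \qed

For $z=(x_0,t_0)$, let
$$I_r=(t_0-r^4,t_0+r^4),\qquad P_r=P_r(z)=B_r(x_0)\times I_r.$$
We only consider cylinders with $r\le r_0$ and $r^4<t_0$. The following is the local energy inequality.

\begin{Lemma}\label{lei}
The solution of (\ref{reg}) satisfies
\begin{multline*}
\sup_{I_{r/2}}\int_{B_{r/2}}|\tau|^2+\int_{P_{r/2}}\big(|f|^2+r^{-2}Q(\sigma)\big)\\
\le Cr^{-4}\int_{P_r}(|\tau|^2+|\sigma|^2)+C\e r^{-2}\int_{P_r}|f|^2.
\end{multline*}
\end{Lemma}
\pf Choose $\eta\in C_c^\infty(P_r)$ with $0\le\eta\le1$, $\eta=1$ on $P_{r/2}$ and $r|d\eta|+r^2|\Delta\eta|+r^4|\partial_t\eta|\le C$. Let $\rho=\eta^4$, so that $|d\rho|\le C\eta^3/r$ and $|\Delta\rho|\le C\eta^2/r^2$. By (\ref{variation}),
$$\frac12\frac d{dt}\int\rho|\tau|^2=\frac12\int\partial_t\rho\,|\tau|^2-\int\rho\la\tau,Jf\ra.$$
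By (\ref{system}), (\ref{J1}) and (\ref{J2}),
\begin{align*}
\int\rho\la\tau,Jf\ra&=\int\la J(\rho\sigma),f\ra+2\e\int\rho\la f,Jf\ra+\e^2\int\rho|Jf|^2\\
&\ge\int\Big(\rho|f|^2-2|d\rho||\nabla\sigma||f|-|\Delta\rho||\sigma||f|-\e|\Delta\rho||f|^2\Big).
\end{align*}
Young's inequality then gives
\begin{multline*}
\frac12\frac d{dt}\int\eta^4|\tau|^2+\frac34\int\eta^4|f|^2+r^{-2}\int\eta^2Q(\sigma)\\
\le Cr^{-2}\int\eta^2Q(\sigma)+Cr^{-4}\int_{B_r}(|\tau|^2+|\sigma|^2)+C\e r^{-2}\int_{B_r}|f|^2.
\end{multline*}
Since $J\sigma=f$, (\ref{J1}) shows that the first term on the right equals
$$Cr^{-2}\int\Big(\eta^2\la f,\sigma\ra+\frac12\Delta(\eta^2)|\sigma|^2\Big)\le\frac14\int\eta^4|f|^2+Cr^{-4}\int_{B_r}|\sigma|^2.$$
Integration in time completes the proof. \qed

\section{Proof of Theorem \ref{T1}}

In this section we let $\e\to0$. The main point is that the tension fields converge strongly.

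\medskip
\noindent{\bf Step 1. The approximating sequence.} By the Cartan-Hadamard theorem, $\pi_j(N)=0$ for $j\ge2$. This implies that smooth maps are dense in $W^{1,2}(M,N)$. Indeed, for $n\le2$ density holds for every target \cite{SU}. For $n\ge3$, Hang-Lin \cite{HL} proved that it holds if $\pi_2(N)=0$ and, for every continuous map from the $2$-skeleton of $M$ to $N$, its restriction to the $1$-skeleton extends to $M$. Both conditions are satisfied here.

Choose smooth maps $v_k\to u_0$ in $W^{1,2}$. If $u_0$ is continuous, we obtain $v_k$ by mollifying and projecting to $N$, so that $v_k$ is homotopic to $u_0$. Choose $\e_k\downarrow0$ with $\e_kE_2(v_k)\le E_1(v_k)$. Let $u_k$ solve (\ref{reg}) with $\e=\e_k$ and $v=v_k$, and let $\tau_k,\sigma_k,f_k$ be the associated fields.

If a smooth solution $\bar u$ on $[0,T_*)$ is to be extended, take instead $v_k=u_0$ and $t_k\uparrow T_*$. Put $u_k=\bar u$ on $[0,t_k]$ and continue by (\ref{reg}) after $t_k$. On $[0,t_k]$, (\ref{system}) holds with $\e=0$ and $\sigma=\tau$. So the proofs of Lemmas \ref{energy} and \ref{lei} apply to $u_k$ without change.

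\medskip
\noindent{\bf Step 2. Convergence of the maps.} We pass to subsequences freely. By (\ref{en2}), Lemma \ref{cpt1} and the Arzel\`a-Ascoli theorem, there is $u\in C([0,+\infty),L^2)$ with $u(0)=u_0$ such that, for every $t>0$,
\begin{equation}\label{conv}
u_k(t)\to u(t)\ \text{in }W^{1,2},\qquad\tau_k(t)\rightharpoonup\tau(t):=\tau(u(t))\ \text{in }L^2.
\end{equation}
In particular $E_1(u(t))$ is nonincreasing on $[0,+\infty)$, which gives continuity of $u$ in $W^{1,2}$ at $t=0$. For $t\ge a>0$, the maps $u(t)$ lie in a fixed compact subset of $W^{1,2}$. Hence $u\in C([0,+\infty),W^{1,2})$. By dominated convergence, $du_k\to du$ in $L^2(M\times[0,b])$ for all $b$.

\medskip
\noindent{\bf Step 3. Convergence of the tension fields.} We work on $M\times[a,b]$, $0<a<b$. By Lemma \ref{energy}, $\tau_k-\sigma_k\to0$ in $L^2$. Moreover $\sigma_k$ is bounded in $L^\infty_tL^2_x$ and $\nabla\sigma_k$ is bounded in $L^2$. Thus $d|\sigma_k|$ is bounded in $L^2$, and
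\begin{equation}\label{dsigma}
d\sigma_k=\nabla\sigma_k+B(u_k)(du_k,\sigma_k)
\end{equation}
is bounded in $L^1$. For smooth $\phi$, the functions $t\mapsto\int\tau_k(t)\phi$ converge pointwise and boundedly by (\ref{conv}). Lemma \ref{cpt2}, applied to $\sigma_k$ in coordinate balls, now shows that
$$\sigma_k\to\tau\quad\text{and}\quad\tau_k\to\tau\quad\text{in }L^2(M\times[a,b]).$$
We may assume that $u_k$, $du_k$ and $\sigma_k$ converge a.e., and that $\tau_k(t)\to\tau(t)$ in $L^2(M)$ for a.e.\ $t$.

\medskip
\noindent{\bf Step 4. The equation.} We have $f_k\rightharpoonup\partial_tu$ in $L^2$, and $\nabla\sigma_k\rightharpoonup\nabla\tau$ in $L^2$ by (\ref{dsigma}). The limits $\tau$ and $\nabla\tau$ are tangent to $N$, since $P(u_k)\to P(u)$ boundedly a.e. Lower semicontinuity and Fatou's lemma give
\begin{equation}\label{lsc}
\int_\Omega Q_u(\tau)\le\liminf_{k\to\infty}\int_\Omega Q_{u_k}(\sigma_k)
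\end{equation}
for all measurable $\Omega\subset M\times[a,b]$. By (\ref{Q}),
$$\int_\Omega|V_{u_k}\sigma_k|\le CE_1(v_k)^{\frac12}\|du_k\|_{L^2(\Omega)}.$$
So $V_{u_k}\sigma_k$ is equi-integrable, and it converges to $V_u\tau$ in $L^1$. Also $d(P(u_k)\varphi)\to d(P(u)\varphi)$ in $L^2$. We can therefore pass to the limit in
$$\iint\la f_k,\varphi\ra=\iint\la\nabla\sigma_k,d(P(u_k)\varphi)\ra+\la V_{u_k}\sigma_k,\varphi\ra$$
and obtain (\ref{weak}). The two inequalities for $E_2$ follow from (\ref{en1}), (\ref{en2}), (\ref{conv}) and the strong convergence of $\tau_k(s)$ for a.e.\ $s$. This proves Theorem \ref{T1}. \qed

We record the properties of $u$ on which the regularity theory rests.

\begin{Lemma}\label{suitable}
There is $F\in L^2_{\rm loc}(M\times(0,+\infty))$ with $F\ge|\partial_tu|$ such that
\begin{equation}\label{LEI}
\sup_{I_{r/2}}\int_{B_{r/2}}|\tau|^2+\int_{P_{r/2}}\big(F^2+r^{-2}Q(\tau)\big)\le Cr^{-4}\int_{P_r}|\tau|^2
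\end{equation}
for every cylinder $P_r$. Moreover, for a.e.\ $t$ the map $u(t)$ satisfies (\ref{potential}) for all $x,s,r$, and
\begin{equation}\label{KATO}
\big|d|\tau|\big|\le|\nabla\tau|,\qquad-\Delta|\tau|\le F\quad\text{on }M.
\end{equation}
\end{Lemma}
\pf Let $F$ be a weak limit of $|f_k|$ in $L^2_{\rm loc}$. Then (\ref{LEI}) follows from Lemma \ref{lei}, Step 3, (\ref{conv}) and (\ref{lsc}). The estimate (\ref{potential}) passes to the limit at each time at which $\tau_k(t)\to\tau(t)$ in $L^2$. The first inequality in (\ref{KATO}) holds because $d\tau-\nabla\tau\in L^1$ is normal to $N$, while $\tau$ is tangent. For the second, test $-\Delta|\sigma_k|\le|f_k|$ with $\phi(x)\chi(t)$, where $\phi,\chi\ge0$. Then let $k\to\infty$, and let $\phi$ run through a countable dense set. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

In this section, $u$ is any solution obtained in section 5. For a cylinder $P_r=P_r(z)$ we use the scale invariant quantities
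\begin{align*}
A(r)&=r^{4-n}\sup_{I_r}\int_{B_r}|\tau|^2,&G(r)&=r^{2-n}\sup_{I_r}\int_{B_r}|du|^2,\\
S(r)&=r^{-n}\int_{P_r}|\tau|^2,&D(r)&=r^{4-n}\int_{P_r}F^2.
\end{align*}
We display the center $z$ when necessary. The first observation is that $D$ controls $A$, and $A$ controls $G$, without any smallness.

\begin{Lemma}\label{linear}
For $0<\theta\le\frac12$,
\begin{align}
A(\theta r)\le CS(2\theta r)&\le C\theta^4A(r)+C\theta^{-n}D(r),\label{A}\\
G(\theta r)&\le C\theta^2G(r)+C\theta^{-n}A(r).\label{G}
\end{align}
\end{Lemma}
\pf The first inequality in (\ref{A}) is contained in (\ref{LEI}). For the second, apply Lemma \ref{sub} to $w=|\tau(t)|$, using (\ref{KATO}), and integrate over $I_{2\theta r}$. For (\ref{G}), apply (\ref{potential}) with $s=\theta r$, and note that $b(\rho)^2\le\theta^{-n}r^{-4}A(r)$ on $[\theta r,r]$. The exceptional times do not matter, since $u$ is continuous in $W^{1,2}$. \qed

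The key lemma is a decay estimate for
$$Y(r)=A(r)+G(r)^{\frac32}.$$
The exponent $\frac32$ serves two purposes. Since it is less than $2$, the term $B(u)(du,du)$ is negligible compared with $Y^{1/2}$. Since it is greater than $1$, $Y$ can decay faster than $r^2$, which is what (\ref{potential}) requires for a Lipschitz bound.

\begin{Lemma}\label{decay}
There are $\theta\in(0,\frac18)$ and $\delta_0>0$, depending only on $M$ and $N$, such that if $r\le\delta_0$ and $Y(r)\le\delta_0$, then
$$Y(\theta r)\le\theta^{\frac52}Y(r).$$
\end{Lemma}
\pf We first prove the following.

\smallskip
\noindent{\bf Claim}. {\it There is $C_1=C_1(n)$ with this property. For each $\theta\in(0,\frac18)$ there is $\delta>0$ such that $S(2\theta r)\le C_1\theta^4Y(r)$ whenever $r\le\delta$ and $Y(r)\le\delta$.}

\smallskip
Suppose that this fails for some $\theta$. Then there are solutions $u_j$ and cylinders $P_{r_j}(z_j)$ with $r_j\to0$, $\lambda_j^2:=Y(r_j)\to0$ and $S(2\theta r_j)>C_1\theta^4\lambda_j^2$. In particular $\lambda_j>0$. Pass to normal coordinates and rescale $P_{r_j}(z_j)$ to the unit cylinder $P_1\subset\R^n\times\R$. The rescaled metrics $g_j$ converge smoothly to the Euclidean metric. The equation (\ref{weak}) and all the quantities above are invariant under this rescaling. By the definition of $Y$ and (\ref{LEI}),
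\begin{equation}\label{bounds}
\begin{gathered}
\sup_{I_1}\int_{B_1}|\tau_j|^2\le\lambda_j^2,\qquad\sup_{I_1}\int_{B_1}|du_j|^2\le\lambda_j^{\frac43},\\
\int_{P_{1/2}}\big(|\partial_tu_j|^2+Q(\tau_j)\big)\le C\lambda_j^2,
\end{gathered}
\end{equation}
where $\tau_j=\tau(u_j)$. Put $w_j=\tau_j/\lambda_j$ and $h_j=\partial_tu_j/\lambda_j$. The definitions of $\tau$ and $\nabla\tau$, together with (\ref{bounds}), give
\begin{equation}\label{approx1}
\big\|w_j-\lambda_j^{-1}\Delta_{g_j}u_j\big\|_{L^\infty_tL^1_x}\le C\lambda_j^{\frac13},\qquad\|dw_j-\nabla w_j\|_{L^\infty_tL^1_x}\le C\lambda_j^{\frac23}.
\end{equation}
For $\varphi\in C_c^\infty(P_{1/2},\R^l)$, (\ref{weak}) and (\ref{Q}) give
\begin{equation}\label{approx2}
\Big|\iint\la h_j,\varphi\ra-\la\nabla w_j,d\varphi\ra\Big|\le C\iint|du_j|\,Q(w_j)^{\frac12}|\varphi|\le C\lambda_j^{\frac23}\|\varphi\|_{L^\infty}.
\end{equation}

The bounds required in Lemma \ref{cpt2} hold for $w_j$ on $P_{1/2}$, by (\ref{KATO}), (\ref{bounds}) and (\ref{approx1}). Let $\phi\in C_c^\infty(B_{1/2})$. By (\ref{approx1}), the bounded function $t\mapsto\int w_j(t)\phi\,dx$ differs by $O(\lambda_j^{1/3})$ from
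$$t\mapsto\lambda_j^{-1}\int u_j(t)\,\Delta_{g_j}\Big(\frac{\phi}{\sqrt{\det g_j}}\Big)\,d{\rm vol}_{g_j}.$$
The derivative of this function is bounded in $L^2(I_{1/2})$, because $h_j$ is bounded in $L^2$. Hence Lemma \ref{cpt2} applies. Along a subsequence, $w_j\rightharpoonup w$ and $h_j\rightharpoonup h$ in $L^2(P_{1/2})$, and $w_j\to w$ in $L^2(P_{1/4})$.

By (\ref{approx2}) and the second estimate in (\ref{approx1}), $h=-\Delta_0w$. Differentiating the first estimate in (\ref{approx1}) in time, in the sense of distributions, gives $\partial_tw=\Delta_0h$. Therefore
$$\partial_tw+\Delta_0^2w=0\ \text{ in }P_{1/2},\qquad\|w\|_{L^2(P_{1/2})}\le1.$$
The interior estimate for this linear equation gives $|w|\le C(n)$ on $P_{1/4}$. Thus
$$\lim_{j\to\infty}\lambda_j^{-2}S(2\theta r_j)=(2\theta)^{-n}\int_{P_{2\theta}}|w|^2\le C'(n)\theta^4.$$
This is a contradiction if $C_1=C'(n)+1$, and the claim is proved.

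The claim and (\ref{A}) give $A(\theta r)\le C\theta^4Y(r)$. By (\ref{G}),
$$G(\theta r)^{\frac32}\le C\big(\theta^3+\theta^{-\frac{3n}2}\delta_0^{\frac12}\big)Y(r).$$
The lemma follows by choosing first $\theta$ and then $\delta_0$ small. \qed

This leads to a regularity criterion at a single scale.

\begin{Lemma}\label{epsreg}
There is $\delta_1=\delta_1(M,N)>0$ such that if $r\le\delta_1$ and $Y(z,r)\le\delta_1$, then $u$ is smooth in $P_{r/4}(z)$. Moreover, in normal coordinates, $r^{i+4j}|\partial_x^i\partial_t^ju|\le C_{ij}(M,N)$ there for all $i,j\ge0$.
\end{Lemma}
\pf For $z'=(x,t)\in P_{r/2}(z)$ we have $P_{r/2}(z')\subset P_r(z)$. So $Y(z',\frac r2)\le C\delta_1\le\delta_0$ if $\delta_1$ is small. Iterating Lemma \ref{decay} gives $Y(z',s)\le C(s/r)^{5/2}$ for $0<s\le\frac r2$. For the map $u(t)$ and the point $x$, this means
$$b(s)\le Cs^{-\frac34}r^{-\frac54},\qquad\text{and hence}\qquad\int_0^{r/2}b(s)\,ds\le\frac Cr.$$
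Since $m(\frac r2)\le Cr^{-2}$, (\ref{potential}) and the Lebesgue differentiation theorem yield
$$|du|\le\frac Cr\quad\text{a.e. in }P_{r/2}(z).$$

The rest is a bootstrap argument. Rescale so that $r=1$. All estimates below are interior estimates in $P_{1/2}$, with constants depending only on $M$, $N$ and the subcylinder. By (\ref{LEI}) and the Lipschitz bound, $\tau\in L^\infty_tL^2_x$ and $d\tau,\partial_tu\in L^2$. Elliptic regularity for $\Delta u=\tau+B(u)(du,du)$ gives first $u\in L^\infty_tW^{2,2}_x$ and then $u\in L^2_tW^{3,2}_x$. Inserting the definitions of $\tau$ and $\nabla\tau$ in (\ref{weak}), we obtain
\begin{equation}\label{semilinear}
\partial_tu+\Delta^2u=\mathcal N(x,u,\partial_xu,\partial_x^2u,\partial_x^3u),\qquad|\mathcal N|\le C\big(1+|\partial_x^2u|^2+|\partial_x^3u|\big),
\end{equation}
where $\mathcal N$ is a smooth function of its arguments. Since $\partial_xu$ is bounded, the Gagliardo-Nirenberg inequalities \cite{N} on a ball give, at a.e.\ time and for $p\ge2$,
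\begin{gather*}
\int|\partial_x^2u|^4\le C\int(1+|\partial_x^3u|^2),\\
\int\big(|\partial_x^2u|^{3p}+|\partial_x^3u|^{\frac{3p}2}\big)\le C_p\int(1+|\partial_x^4u|^p).
\end{gather*}
The first shows that $\mathcal N\in L^2$, so $\partial_x^4u\in L^2$. The second shows that $\partial_x^4u\in L^p$ implies $\mathcal N\in L^{3p/2}$. The interior $L^p$ estimates for $\partial_t+\Delta^2$ \cite{So} then give $\partial_tu,\partial_x^4u\in L^{3p/2}$. After finitely many steps $p>n+4$, and the spatial derivatives of $u$ up to order three are H\"older continuous. Repeated use of the Schauder estimates \cite{So} in (\ref{semilinear}) completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{T2}}. Let $\Sigma$ be the complement of the largest open subset of $M\times(0,+\infty)$ on which $u$ is smooth. Fix $\theta$ so small that the coefficients $C\theta^4$ and $C\theta^2$ in Lemma \ref{linear} are at most $\frac12$. Iterating (\ref{A}) and then (\ref{G}), we get for every $z$
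$$\limsup_{j\to\infty}\big(A(z,\theta^jr)+G(z,\theta^jr)\big)\le C\limsup_{s\downarrow0}D(z,s).$$
Hence, by Lemma \ref{epsreg}, there is $\delta_2=\delta_2(M,N)>0$ such that
\begin{equation}\label{criterion}
\limsup_{s\downarrow0}\ s^{4-n}\int_{P_s(z)}F^2>\delta_2\qquad\text{for all }z\in\Sigma.
\end{equation}
Since $F\in L^2_{\rm loc}$, this forces $\Sigma=\emptyset$ if $n\le4$.

Let $n\ge5$. Take a compact set $Z\subset\Sigma$ and an open set $U$ with $Z\subset U\Subset M\times(0,+\infty)$. The cylinders are the balls of the parabolic metric. By (\ref{criterion}) and Vitali's covering lemma, there are disjoint cylinders $P_{r_i}(z_i)\subset U$, of arbitrarily small radii, such that the $P_{5r_i}(z_i)$ cover $Z$ and
$$\sum_ir_i^{n-4}\le\delta_2^{-1}\sum_i\int_{P_{r_i}(z_i)}F^2\le\delta_2^{-1}\int_UF^2.$$
Thus $\mathcal P^{n-4}(Z)\le C\int_UF^2<+\infty$, and in particular $Z$ has Lebesgue measure zero. Letting $U$ shrink to $Z$ gives $\mathcal P^{n-4}(Z)=0$. Since $\Sigma$ is a countable union of compact sets, the theorem follows. \qed

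\noindent{\bf Proof of Theorem \ref{T3}}. Let $K=E_1(u_0)$, let $z=(x,t)$ with $t\ge2$, and let $r\le\frac{r_0}2$. By (\ref{smoothing}), and by (\ref{G}) applied to the radii $r$ and $r_0$,
$$A(z,r)\le CKr^{4-n}t^{-\frac12},\qquad G(z,r)\le CKr^2+CKr^{-n}t^{-\frac12}.$$
Choose first $r\le\delta_1$ and then $T_0$, depending only on $M$, $N$ and $K$, so that $Y(z,r)\le\delta_1$ whenever $t\ge T_0$. By Lemma \ref{epsreg}, $u$ is smooth on $M\times[T_0,+\infty)$ with all derivatives bounded. So every sequence $u(t_j)$ with $t_j\to+\infty$ subconverges in $C^\infty$. By (\ref{smoothing}), the limit $u_\infty$ satisfies $\tau(u_\infty)=0$.

Suppose that $u_0$ is continuous, and fix $t\ge T_0$. The smooth maps $u_k(t)$ of section 5 are homotopic to $u_0$, and they converge in $W^{1,2}$ to the smooth map $u(t)$. By a theorem of White \cite{Wh}, two Lipschitz maps that obey a given bound in $W^{1,2}$ and are sufficiently close in $L^2$ are homotopic on the $1$-skeleton of $M$. Since $\pi_j(N)=0$ for $j\ge2$, such a homotopy extends to $M$. Hence $u(t)$ is homotopic to $u_0$ for all $t\ge T_0$, and so is $u_\infty$. \qed

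\end{document}
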